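\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\BB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\VV{{\mathcal V}}
\def\WW{{\mathcal W}}
\def\e{\varepsilon}
\def\dist{\operatorname{dist}}
\def\tleq{\overset{\scriptscriptstyle\bf T}{\leqslant}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\title{Beurling--Malliavin Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Beurling--Malliavin theory compares an inner function with $e^{iaz}$, the singular inner function of a single point mass. We extend its density theorem and its multiplier theorem to arbitrary singular inner functions. For a closed set $E$ and an inner function $J$, we give a metric formula for the infimum of the masses of singular measures on $E$ whose inner functions lie above $J$ in Toeplitz order. Up to perturbations of arbitrarily small mass, these measures are exactly the majorants of one measure. Its Radon--Nikodym derivative is a Beurling--Malliavin density computed at a point. We also find all closed sets on which the Toeplitz order of singular inner functions reduces to divisibility.
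\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U$ be a unimodular function on $\R$. The kernel $N[U]$ of the Toeplitz operator with symbol $U$ consists of the functions $f$ in the Hardy space $H^2$ of the upper half-plane $\C_+$ such that $\overline{Uf}\in H^2$. If $U=\bar\Theta J$ with inner $\Theta$ and $J$, the kernel is non-trivial exactly when $J$ divides a non-zero function from the model space $K_\Theta=H^2\ominus\Theta H^2$. For a Blaschke product $J$ this means that the reproducing kernels of $K_\Theta$ at the zeros of $J$ are incomplete. Poltoratski \cite{TO} built from this relation a partial order on inner functions, the Toeplitz order (TO), and asked for metric descriptions of it.

The model for such a description is the Beurling--Malliavin (BM) theory \cite{BM1, BM2}, which treats $\Theta=e^{iaz}$. Makarov and Poltoratski \cite{MIF1, MIF2} extended it to meromorphic $\Theta$ with $|\Theta'|\asymp|x|^\kappa$, $\kappa\geq0$. Related results on majorants, multipliers and doubling phases can be found in \cite{HM, BH, FR, Berg}, and a recent account in \cite{Lect}. In all the density theorems of this type known to us, $\Theta$ has a single essential singularity. The replacement of $e^{iaz}$ by a general inner function is posed in \cite{TO} as a problem that may be beyond present methods.

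The goal of this paper is to build the theory for all singular inner functions $S_\mu$. The measure $\mu$ may be continuous and its support $E$ may be any closed set. The function $J$ is an arbitrary inner function. In this setting the BM density of $J$ becomes a measure $\beta$ on $E$. The relation $J\tleq S_\mu$ forces $\mu\geq\beta$, and conversely, if $\mu\geq\beta$, the relation holds after we add to $\mu$ a measure on $E$ of arbitrarily small mass. We give metric formulas for the mass of $\beta$ and for its Radon--Nikodym derivatives, and we prove the multiplier theorem for functions with singularities on $E$.

If $E$ is one point, the small additional measure is the usual $\e$ in the type, and we recover the two classical theorems. In general it cannot be replaced by a multiple of $\mu$, see Example \ref{ex}.

The proofs do not use the classical BM theorems, but several ideas come from earlier work. Test functions were brought into the completeness problem by Khabibullin, see \cite{Kh}, and our Lipschitz condition is a dual form of Redheffer's definition of the density \cite{Red}. Outer functions with prescribed argument are used as in \cite{HM, MIF1}. The slowly decaying height function of Lemma \ref{lift} is modelled on Nazarov's regularization in \cite{MNH}. Lemma \ref{weak} is due to Sj\"ogren \cite{Sj}, and the reduction of the multiplier theorem to the function $1+|f|^2$ is classical \cite{Koosis}.

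\section{Preliminaries}

\subsection{Singular inner functions}
Throughout, $E\subset\R$ is a non-empty compact set, of zero or positive length. M\"obius automorphisms of $\C_+$ preserve the triviality of Toeplitz kernels, so this covers all non-empty closed subsets of $\hat\R=\R\cup\{\infty\}$ except $\hat\R$ itself. That case is degenerate and is settled after Lemma \ref{mono}. We put
$$\Omega=\R\setminus E,\qquad d(x)=\dist(x,E),$$
and we let $p(x)$ be the point of $E$ nearest to $x$ (the left one if there are two).

Let $\MM$ be the set of finite positive measures on $E$, and $\MM_s$ the set of singular ones. The norm $\|\mu\|$ is the total variation. We write
$$S_\mu(z)=\exp\left(i\int\frac{d\mu(t)}{t-z}\right),\qquad G_\mu(z)=\int\frac{d\mu(t)}{|z-t|^2},$$
using the first notation for $\mu\in\MM_s$ and the second for any positive measure on $\R$.

An inner function $J$ is \emph{analytic off $E$} if it extends analytically through $\hat\R\setminus E$. Then $|J'|$ is the derivative of $\arg J$ on $\Omega$, and $|J'|=O(x^{-2})$ at infinity. For example, $|S_\mu'|=G_\mu$ on $\Omega$. We fix the Blaschke factor $b=(z-i)/(z+i)$, for which $|b'|=2/(1+x^2)$.

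\subsection{Toeplitz kernels and TO}
Let $\NN^+$ be the Smirnov class in $\C_+$ and let $d\Pi=dx/(1+x^2)$. Besides $N[U]$ we use the kernels
\begin{align*}
N^\infty[U]&=\{f\in H^\infty:\ \overline{Uf}\in H^\infty\},\\
N_E^+[U]&=\{f\in\NN^+\cap L^1_{\rm loc}(\hat\R\setminus E,\Pi):\ \overline{Uf}\in\NN^+\}.
\end{align*}
The last kernel contains the other two. Following \cite{TO}, the dominance set $\DD(\Theta)$ is the set of inner $J$ with $N[\bar\Theta J]\neq0$, and $J\tleq\Theta$ means that $\DD(J)\subset\DD(\Theta)$.

Multiplication by an element of $N^\infty[U_1]$ maps each of the three kernels of $U_2$ into the corresponding kernel of $U_1U_2$. In particular,
\begin{equation}\label{dom}
N^\infty[\bar\Theta J]\neq0\quad\Longrightarrow\quad J\tleq\Theta.
\end{equation}
Finite Blaschke products are dominated by arbitrarily small point masses:
\begin{equation}\label{fin}
N^\infty[\bar S_{m\delta_\zeta}b^n]\neq0\qquad(m>0,\ \zeta\in E,\ n\geq1).
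\end{equation}
Indeed, this kernel contains $(S-S(i))^n/b^n$, where $S=S_{(m/n)\delta_\zeta}$.

\subsection{Weights and intervals}
Functions denoted by $w$, $\rho$, $\Psi$ are real, continuous on $\Omega$, and $O(x^{-2})$ at infinity. For an interval $I$ we write $w(I)=\int_Iw$. We denote by $x_I$ its center and by $cI$ the concentric interval of length $c|I|$.

A positive function $\Psi\in C^1(\Omega)$ is a \emph{regular weight} if, for some constant $M$,
$$|\Psi'|\leq M\Psi/d\qquad\text{and}\qquad\int_{0<d<1}\log^+(d\,\Psi)\,dx<\infty.$$
The function $|b'|$ is a regular weight. So is $G_\mu$ for $0\neq\mu\in\MM$, because $d\,G_\mu$ is bounded by a multiple of the Hardy--Littlewood maximal function of $\mu$. Sums of regular weights are regular.

An interval $I$ is \emph{admissible} if $|I|\leq\dist(I,E)\leq1$. A regular weight is then comparable to a constant on $2I$.

Among the maximal dyadic intervals $W$ with $|W|\leq\dist(W,E)$, let $\WW$ consist of those with $\dist(W,E)\leq1/4$. They cover the set $\{0<d\leq1/4\}$, and all their subintervals are admissible. We have $d\leq4|W|$ on $W$, and the intervals $2W$ have bounded overlap.

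By Vitali's lemma, every family of intervals of bounded length contains a disjoint subfamily such that each interval of the family meets a member of the subfamily at least half as long. We call this a \emph{Vitali subfamily}.

\section{Main definitions and results}

\subsection{The BM measure}
Let $\VV$ be the set of $1$-Lipschitz functions $V:\R\to[0,1]$ with compact support in $\Omega$. For $V\in\VV$ put
$$\|V\|_E=\max_{\zeta\in E}\int\frac{V(x)}{(x-\zeta)^2}\,dx.$$

\begin{definition}
Let $J$ be an inner function analytic off $E$. Its \emph{BM density with respect to $E$} is
$$D_E^*(J)=\inf\left\{a\geq0:\ \sup_{V\in\VV}\Big(\int V|J'|\,dx-a\|V\|_E\Big)<\infty\right\}.$$
If there is no such $a$, or if $J$ is not analytic off $E$, we put $D^*_E(J)=\infty$.
\end{definition}

We say that $\mu\in\MM_s$ has a property \emph{up to small mass} if for every $\delta>0$ there is $\nu\in\MM_s$ with $\|\nu\|<\delta$ such that $\mu+\nu$ has this property.

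\begin{theorem}\label{main}
Let $J$ be an inner function. For $\mu\in\MM_s$ the following are equivalent.

1) $N^\infty[\bar S_\mu J]\neq0$ up to small mass.

2) $J\tleq S_\mu$ up to small mass.

3) $J\in\DD(S_\mu)$ up to small mass.

4) $N_E^+[\bar S_\mu J]\neq0$ up to small mass.

5) $J$ is analytic off $E$, and for every $\delta>0$ there is $C$ such that
$$\int V|J'|\,dx\leq\int V|S_\mu'|\,dx+\delta\|V\|_E+C\qquad\text{for all }V\in\VV.$$

If $D_E^*(J)=\infty$, no measure satisfies these conditions. Otherwise there is a unique $\beta\in\MM_s$ such that they hold if and only if $\mu\geq\beta$, and $\|\beta\|=D_E^*(J)$. In all cases
$$\inf\{\|\mu\|:\ J\in\DD(S_\mu)\}=\inf\{\|\mu\|:\ J\tleq S_\mu\}=D^*_E(J),$$
where the infima are taken over $\mu\in\MM_s$.
\end{theorem}

We call $\beta=\beta_E(J)$ the \emph{BM measure} of $J$. By 2), it is monotone in TO and invariant under Toeplitz equivalence.

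\subsection{The density at a point}
A disjoint family of admissible intervals $\{I_k\}$ is \emph{long at $\zeta\in E$} if
$$\sum_k\frac{|I_k|^2}{\dist(\zeta,I_k)^2}=\infty.$$

\begin{definition}
Let $J$ be analytic off $E$, let $0\neq\mu\in\MM$ and $\zeta\in E$. The \emph{local BM density} $D_\mu(J,\zeta)$ is the supremum of all $a>0$ for which some family $\{I_k\}$, long at $\zeta$, satisfies
$$\int_{I_k}|J'|\,dx\geq a\int_{I_k}G_\mu\,dx\qquad\text{for all }k.$$
If there is no such $a$, the density is $0$.
\end{definition}

\begin{theorem}\label{local}
Let $D_E^*(J)<\infty$ and $0\neq\mu\in\MM$. Then the density with respect to $\mu$ of the $\mu$-absolutely continuous part of $\beta=\beta_E(J)$ is
$$\frac{d\beta}{d\mu}(\zeta)=D_\mu(J,\zeta)\qquad\text{for $\mu$-a.e. }\zeta.$$
\end{theorem}

If $E=\{0\}$, the substitution $z\mapsto-1/z$ turns $S_{a\delta_0}$ into $e^{iaz}$, and families long at $0$ into long families in the sense of BM. Theorems \ref{main} and \ref{local} then become the BM theorem on the radius of completeness, stated in terms of arguments.

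\subsection{The multiplier theorem}

\begin{theorem}\label{mult}
Let $\mu\in\MM_s$ and $f\in N_E^+[\bar S_\mu]$. For every $\delta>0$ there are $\nu\in\MM_s$ with $\|\nu\|<\delta$ and a non-zero $g\in N^\infty[\bar S_\nu]$ such that $fg\in H^\infty$.
\end{theorem}

Suppose that a function is analytic in $\hat\C\setminus E$, is of bounded type in both half-planes, and has equal boundary values from the two sides a.e. on $E$. After multiplication by a singular inner function it belongs to one of the kernels $N_E^+[\bar S_\mu]$. For a one-point set these functions form the Cartwright class, and Theorem \ref{mult} is the BM multiplier theorem for that class.

\subsection{Functions with regular arguments}
The theorems above will be deduced from a statement in which $\Theta$ need not be singular.

\begin{definition}
A function $w$ on $\Omega$ is \emph{almost negative} if $\sup_{V\in\VV}\int Vw\,dx<\infty$.
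\end{definition}

Almost negative functions form a convex cone. Since $V\leq\min(1,d)$, this cone contains every $w$ with $\int\min(1,d)\,w^+dx<\infty$, in particular all multiples of $|b'|$.

\begin{theorem}\label{core}
Let $\Theta$ and $J$ be inner functions. Suppose that $\Theta$ is analytic off $E$ and that $|\Theta'|\leq\Psi$ on $\Omega$ for a regular weight $\Psi$. Let $\e\in(0,1)$ and $\delta>0$.

I) If $J$ is analytic off $E$ and $|J'|-|\Theta'|+\e\Psi$ is almost negative, then $N^\infty[\bar\Theta\bar S_\nu J]\neq0$ for some atomic $\nu\in\MM$ with $\|\nu\|<\delta$.

II) If $N_E^+[\bar\Theta J]\neq0$, then $J$ is analytic off $E$, and $|J'|-|\Theta'|-\e\Psi-G_\nu$ is almost negative for some atomic $\nu\in\MM$ with $\|\nu\|<\delta$.
\end{theorem}

The setting of \cite{MIF2} corresponds to $E=\{0\}$ and $|\Theta'|\asymp\Psi\asymp|x|^{-2-\kappa}$ near $0$.

\section{Real-variable lemmas}

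\subsection{Almost negativity in terms of intervals}

\begin{lemma}\label{int}
Let $\Psi$ be a regular weight and $\rho\geq0$.

1) Suppose that $\rho-\Psi$ is almost negative and $\e>0$. Then $\sum|I|\rho(I)<\infty$ for every disjoint family of admissible intervals with $\rho(I)\geq(1+\e)\Psi(I)$.

2) Call a dyadic interval $Q$, contained in some $W\in\WW$, heavy if $\rho(Q)>\Psi(Q)$. Suppose that
$$\sum_{W\in\WW\ {\rm heavy}}|W|\rho(W)<\infty\qquad\text{and}\qquad\sum_{Q\ {\rm maximal\ heavy}}|Q|\Psi(Q)<\infty.$$
Then $\rho-\Psi$ is almost negative.
\end{lemma}

\begin{proof}
1) Take a finite subfamily and $0<\eta\leq1/2$. Put $V_I=(\eta|I|-\dist(x,I))^+$ and $V=\max_IV_I\in\VV$. By regularity, $\int V_I\Psi\leq\eta(1+C\eta)|I|\Psi(I)$. Hence
$$\eta\sum|I|\rho(I)\leq\int V\rho\leq\int V\Psi+C_0\leq\eta\,\frac{1+C\eta}{1+\e}\sum|I|\rho(I)+C_0,$$
where $C_0$ does not depend on the subfamily. It remains to take $C\eta<\e$.

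2) Let $V\in\VV$. The part of $\Omega$ not covered by $\WW$ contributes a bounded amount to $\int V(\rho-\Psi)$. A heavy $W$ contributes at most $4|W|\rho(W)$.

Inside the other intervals $W$, consider the dyadic parents of the maximal heavy intervals, and keep the maximal ones among them. Such a parent $P$ of $Q$ is not heavy, and $V\leq\min_PV+|P|$ on $P$. Therefore
$$\int_PV(\rho-\Psi)\leq|P|\rho(P)\leq|P|\Psi(P)\leq C|Q|\Psi(Q).$$
On the rest of these intervals $W$ we have $\rho\leq\Psi$ a.e.
\end{proof}

\subsection{Absolutely continuous measures}
For $\zeta\in E$ define the Marcinkiewicz integral
\begin{equation}\label{marc}
m(\zeta)=\int_\Omega\frac{\min(1,d(x))}{(x-\zeta)^2}\,dx.
\end{equation}
Since $\int_E(x-\zeta)^{-2}d\zeta\leq\min(2/d(x),|E|/d(x)^2)$, we have $\int_Em\,d\zeta<\infty$. So $m$ is finite a.e. on $E$.

\begin{lemma}\label{ac}
Let $\sigma\in\MM$ be absolutely continuous and $\delta>0$. Then $G_\sigma-G_\nu$ is almost negative for some atomic $\nu\in\MM$ with $\|\nu\|<\delta$.
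\end{lemma}

\begin{proof}
Write $\sigma=\sum_{k\geq0}\sigma_k$, where $\int m\,d\sigma_k<\infty$ for each $k$ and $\sum_{k\geq1}\|\sigma_k\|<\delta/4$. Then $\min(1,d)G_{\sigma_k}$ is integrable over $\Omega$. For $k\geq1$ choose $r_k>0$ so that its integral over $\{0<d<r_k\}$ is less than $2^{-k}$.

Move the mass of $\sigma_k$ by at most $r_k$ to a finite subset of $E$, and call the result $\nu_k$. Then $G_{\sigma_k}\leq4G_{\nu_k}$ on $\{d\geq r_k\}$. For $\nu=4\sum_{k\geq1}\nu_k$, the function $\min(1,d)(G_\sigma-G_\nu)^+$ is integrable.
\end{proof}

\subsection{A weak type estimate}
We include a short proof of the following result of \cite{Sj}.

\begin{lemma}\label{weak}
If $\sigma$ is a finite positive measure on $\R$ and $\lambda>0$, then the area of the set $\{z\in\C_+:G_\sigma(z)>\lambda\}$ is at most $C\|\sigma\|/\lambda$.
\end{lemma}

\begin{proof}
For $j\geq0$ let $\mathcal I_j$ be a Vitali subfamily of the intervals with $\sigma(I)>2^{-j}\lambda|I|^2$. Then $\sum_{I\in\mathcal I_j}|I|^2\leq2^j\|\sigma\|/\lambda$. Hence the set
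$$X=\bigcup_{j\geq0}\ \bigcup_{I\in\mathcal I_j}5I\times(0,4^{-j}|I|]$$
has area at most $10\|\sigma\|/\lambda$.

Let $z=x+iy\notin X$ and $B_j=[x-4^jy,x+4^jy]$. If $\sigma(B_j)>2^{-j}\lambda|B_j|^2$, then $B_j\subset5I$ for some $I\in\mathcal I_j$ with $|I|\geq4^jy$, and $z\in X$. So the opposite inequality holds for every $j$, and
$$G_\sigma(z)\leq16\sum_{j\geq0}\frac{\sigma(B_j)}{16^jy^2}\leq128\lambda.$$
Now replace $\lambda$ by $\lambda/128$.
\end{proof}

\section{Sufficient conditions for TO}

The proof of part I) of Theorem \ref{core} has two steps. We first treat symbols whose argument is non-increasing on $\Omega$. We then reduce the general case to this one by lifting the increase of the argument into the half-plane.

\subsection{Monotone arguments}

\begin{lemma}\label{mono}
Let $U$ be unimodular on $\R$. Suppose that $U=e^{i\gamma}$ on $\Omega$, where $\gamma$ is locally absolutely continuous and $-\Psi\leq\gamma'\leq0$ for a regular weight $\Psi$. Then for every $\delta>0$ there is an atomic $\nu\in\MM$ with $\|\nu\|<\delta$ and $N^\infty[\bar S_\nu U]\neq0$.
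\end{lemma}

Note that nothing is assumed about the values of $U$ on $E$.

\begin{proof}
Let $2v\in(-\pi,\pi]$ be the principal value of the argument of $\bar U$, and put
$$F(z)=\exp\left(\frac1\pi\int\Big[\frac1{t-z}-\frac t{1+t^2}\Big]v(t)\,dt\right).$$
This is an outer function with boundary argument $v$, so $UF=\bar F$. We first estimate $|F|$.

On $\Omega$ all jumps of $v$ are negative. Hence $v(x+s)-v(x-s)\leq C\Psi(x)s$ for $0<s\leq d(x)/2$. We use this bound for $s<1/\Psi(x)$ and the bound $\pi$ for larger $s$. This gives
$$\text{p.v.}\int_{|t-x|<d(x)/2}\frac{v(t)}{t-x}\,dt\leq C+\pi\log^+(d(x)\Psi(x)).$$
If $d(x)>1/4$, the right side is bounded, and the rest of the integral defining $\log|F(x)|$ is $O(\log(2+|x|))$. So $|F(x)|\leq C(1+|x|)^n$ on $\{d>1/4\}$ for some integer $n\geq1$.

Let $v_0$ be the restriction of $v$ to $\{d\leq2\}$, and let $T^*v_0\in L^2$ be its maximal Hilbert transform. If $x,x'\in W\in\WW$, the rest of the integral for $\log|F(x)|$ differs by $O(1)$ from $\frac1\pi\int_{|t-x'|>|W|}v_0(t)(t-x')^{-1}dt$. Consequently
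$$h_W:=\operatorname*{ess\,sup}_W\log^+|F|\leq C\big(1+\log^+(d(x')\Psi(x'))+T^*v_0(x')\big),\qquad x'\in W.$$
Averaging in $x'$, we get $\sum_W|W|h_W<\infty$.

Put $h=h_W$ on $W\in\WW$, $h=\log^+|F|$ on $E$, and $h=0$ elsewhere. Then $h$ is integrable and has bounded support. For each integer $j\geq0$, cover $\{h>j\}$ by the intervals $W$ with $h_W>j$ and by intervals meeting $E$ of total length at most $|E\cap\{h>j\}|+2^{-j}$. List all these intervals, with repetitions, as $A_1,A_2,\dots$ Then
$$\sum|A_k|<\infty,\qquad\sum\mathbf 1_{A_k}\geq h\ \text{ a.e.},$$
and there are points $\zeta_k\in E$ with $|x-\zeta_k|\leq5|A_k|$ on $A_k$. Define
$$u_k(z)=\frac{15|A_k|}{\zeta_k-z},\qquad g_k=\frac{e^{2iu_k}-1}{2iu_k},\qquad\nu_k=30|A_k|\delta_{\zeta_k}.$$
Then $|g_k|\leq1$ in $\C_+$, $|g_k|\leq1/3$ on $A_k$, and $\bar S_{\nu_k}g_k=\bar g_k$ on $\R$.

Choose $k_0$ so that $\nu=\sum_{k\geq k_0}\nu_k$ has mass less than $\delta/2$. Since $|1-g_k(z)|\leq C|A_k|/\Im z$, the product $g=\prod_{k\geq k_0}g_k$ converges to a non-zero function in $H^\infty$. It satisfies $|g|\leq Ce^{-h}$ a.e. The tails of this product, and those of $\prod S_{\nu_k}$, are bounded by $1$ and tend to $1$ at the point $i$. Hence they tend to $1$ in $L^2(\Pi)$, and $\bar S_\nu g=\bar g$.

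The function $f=Fg/(z+i)^n$ belongs to $\NN^+$ and is bounded on $\R$, so $f\in H^\infty$. It satisfies $U\bar S_\nu\bar b^nf=\bar f$. Finally, \eqref{fin} replaces $\bar b^n$ by $\bar S_{m\delta_\zeta}$ with $m<\delta/2$.
\end{proof}

This lemma also settles the case $E=\hat\R$. Write $J=U_1U_2$, where $U_1=1$ outside $[-1,1]$ and $U_2=1$ on $[-1,1]$. Apply the lemma with $E=[-1,1]$ to $U_1(x)$ and to $U_2(-1/x)$. We see that every inner $J$ lies below a singular inner function of arbitrarily small Poisson mass. Thus for $E=\hat\R$ every BM measure is zero.

\subsection{Lifting}

\begin{lemma}\label{lift}
Let $\Psi$ be a regular weight and $\rho\geq0$. Suppose that $\rho-(1-\e)\Psi$ is almost negative for some $\e\in(0,1)$, and let $\delta>0$. Then there are a measurable function $y>0$ on $\Omega$ with $\int y\rho<\infty$, an atomic $\nu\in\MM$ with $\|\nu\|<\delta$, and an integer $n\geq1$ such that
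$$\rho^*(x):=\frac1\pi\int_\Omega\frac{y(t)\rho(t)\,dt}{(x-t)^2+y(t)^2}\leq\Psi(x)+G_\nu(x)+n|b'(x)|,\qquad x\in\Omega.$$
\end{lemma}

\begin{proof}
The parameter $\eta>0$ below is small in terms of $\e$ and of the constant $M$ of the weight. Constants $c,C$ depend only on $M$, while $c_\eta,C_\eta$ may also depend on $\eta$.

\emph{Step 1: the height function.} Put $q=1-\e/2$ and call an admissible interval $I$ dense if $\rho(I)\geq q\Psi(I)$. Let $\{I_k\}$ be a Vitali subfamily of the dense intervals. If there are none, let it consist of one arbitrary admissible interval. Write $x_k=x_{I_k}$. By part 1) of Lemma \ref{int}, $\sum|I_k|^2\Psi(x_k)<\infty$. Define
$$\ell_k=\frac{|I_k|}{\eta^2},\qquad Y_k(t)=\min\Big(1,\frac{\Psi(x_k)}{\Psi(t)}\Big)\frac{\ell_k}{(1+\eta|t-x_k|/\ell_k)^2},\qquad Y=\sup_kY_k.$$
The function $Y$ is positive and bounded on $\Omega$, and it tends to $0$ at infinity. Moreover,
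$$\int Y\Psi\leq\frac2\eta\sum\ell_k^2\Psi(x_k)<\infty.$$

Let $I$ be a dense interval and $x\in I$. Then $I$ meets some $I_k$ with $|I_k|\geq|I|/2$. Hence $|x-x_k|\leq3|I_k|$ and $\Psi(x)\leq C\Psi(x_k)$, so that $Y(x)\geq c|I|/\eta^2$. For small $\eta$ we conclude that
\begin{equation}\label{dense}
|I|\leq\eta Y(x)\qquad\text{for every dense interval }I\ni x.
\end{equation}

We have $|Y_k'|\leq MY_k/d+2\eta$, so $\min(Y,d,1)$ is $(M+1)$-Lipschitz. Thus $(M+1)^{-1}(\min(Y,d,1)-\tau)^+\in\VV$ for each $\tau>0$. Testing the hypothesis on these functions and letting $\tau\to0$, we obtain
\begin{equation}\label{cost}
\int\min(Y,d,1)\,\rho<\infty.
\end{equation}

\emph{Step 2: slow variation.} Let $s=|t-x|\leq\eta d(x)$. Then $|\log(\Psi(t)/\Psi(x))|\leq2M\eta$. Since $Y_k(x)\leq\ell_k$,
$$Y_k(t)\geq e^{-2M\eta}\frac{Y_k(x)}{(1+\eta s/Y_k(x))^2}.$$
The right side is an increasing function of $Y_k(x)$. Therefore
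\begin{equation}\label{slow}
Y(t)\geq e^{-2M\eta}\frac{Y(x)}{(1+\eta s/Y(x))^2},
\end{equation}
and the same inequality holds with $x$ and $t$ interchanged. The second inequality gives $Y(t)^3\leq CY(x)(Y(t)+s)^2$. From these two inequalities,
\begin{equation}\label{two}
\begin{aligned}
|Y(t)/Y(x)-1|&\leq C\sqrt\eta&&\text{if }s\leq Y(x)/\sqrt\eta,\\
Y(t)&\leq CY(x)^{1/3}s^{2/3}&&\text{if }s\geq Y(x).
\end{aligned}
\end{equation}

\emph{Step 3: the far part.} Let $r<1/2$ be a positive number to be chosen. Put $y=\min(Y,d)$ on $\{0<d<r\}$ and $y=1$ on $\{d\geq r\}$. By \eqref{cost}, $\int y\rho<\infty$. On $\{d\geq r\}$ we have $\rho=O(|b'|)$, so this set contributes at most $n|b'(x)|$ to $\rho^*(x)$, for some $n$.

Fix $x\in\Omega$. Call a point $t$ with $0<d(t)<r$ \emph{near} if $|t-x|\leq\eta d(x)$ and $Y(x)<\eta d(x)$. Otherwise call it \emph{far}. For far points,
$$|t-x|+y(t)\geq c_\eta d(x).$$
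This is clear if $|t-x|>\eta d(x)$. In the remaining case $|t-x|\leq\eta d(x)\leq Y(x)$, and it follows from \eqref{slow}. Consequently
$$|x-p(t)|\leq2|x-t|+d(x)\leq C_\eta(|x-t|+y(t)).$$
So the far points contribute at most $G_\nu(x)$, where $\nu$ is a constant $C_\eta$ times the image under $p$ of the measure $y\rho\,dt$ on $\{0<d<r\}$. This measure is atomic, as it sits at the endpoints of the components of $\Omega$. By \eqref{cost}, $\|\nu\|<\delta$ if $r$ is small enough.

\emph{Step 4: the near part.} Suppose that near points exist, and write $Y_0=Y(x)$. Then $d(x)<1$ and $Y_0<\eta d(x)$. For $\eta Y_0\leq s\leq\eta d(x)$ the interval $[x-s,x+s]$ is admissible, and by \eqref{dense} it is not dense. Hence
\begin{equation}\label{ball}
\rho([x-s,x+s])\leq2qe^{2M\eta}\Psi(x)(s+\eta Y_0),\qquad0<s\leq\eta d(x).
\end{equation}
By \eqref{two}, at near points $Y(t)\leq C\eta d(x)\leq d(t)$, so $y(t)=Y(t)$. By \eqref{two} again, $y(t)/((x-t)^2+y(t)^2)\leq k(|x-t|)$, where
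$$k(s)=(1+C\sqrt\eta)\frac{Y_0}{s^2+Y_0^2}+CY_0^{1/3}\max\big(s,Y_0/\sqrt\eta\big)^{-4/3}.$$
The function $k$ decreases to $0$, $k(0)\leq C/Y_0$, and $2\int_0^\infty k\leq\pi+C\eta^{1/6}$. Integrating \eqref{ball} against $-dk(s)$, we find that the near points contribute at most
$$\frac{qe^{2M\eta}}\pi\,\Psi(x)\Big(2\int_0^\infty k+2\eta Y_0k(0)\Big)\leq q(1+C\eta^{1/6})\Psi(x).$$
For small $\eta$ this does not exceed $\Psi(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{core}, part I)}
Apply Lemma \ref{lift} to the non-negative function $\rho=|J'|-|\Theta'|+\Psi$, with $\delta/3$ in place of $\delta$. Put
$$H(z)=\exp\left(\frac1{2\pi}\int_\Omega\log\frac{z-t}{z-t+iy(t)}\,\rho(t)\,dt\right),\qquad z\in\C_+.$$
The logarithm has negative real part, its modulus is at most $y(t)/|z-t|$, and its imaginary part is bounded by $\pi$. Thus $H\in H^\infty$ and $H\not\equiv0$. By dominated convergence, for $x\in\Omega$,
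$$2\arg H(x)=\frac1\pi\int_\Omega\big[\pi\mathbf 1_{t>x}-\arg(x-t+iy(t))\big]\rho(t)\,dt.$$
By Fubini's theorem this function is locally absolutely continuous on $\Omega$, with derivative $\rho^*-\rho$. Hence on $\Omega$ the argument of the symbol
$$U=\bar\Theta J\,\frac H{\bar H}\,\bar S_\nu\,\bar b^n$$
has derivative $\rho^*-\Psi_1$, where $\Psi_1=\Psi+G_\nu+n|b'|$. This derivative lies between $-\Psi_1$ and $0$.

Lemma \ref{mono} gives an atomic $\nu'$ with $\|\nu'\|<\delta/3$ and a non-zero $f\in N^\infty[\bar S_{\nu'}U]$. Then $Hf\in N^\infty[\bar\Theta J\bar S_{\nu+\nu'}\bar b^n]$. By \eqref{fin} we may replace $\bar b^n$ by $\bar S_{m\delta_\zeta}$ with $m<\delta/3$. \qed

\section{Necessary conditions}

Here we prove part II) of Theorem \ref{core}.

\subsection{An estimate on one interval}
Let $\bar\Theta Jf=\bar g$, where $0\neq f\in N_E^+[\bar\Theta J]$ and $g\in\NN^+$. Then $Jf=\Theta\bar g$ and $Jg=\Theta\bar f$ a.e. These functions are locally integrable off $E$, so by Morera's theorem $Jf$ and $Jg$ extend analytically through $\hat\R\setminus E$. The same then holds for their inner and outer factors, and in particular for $J$. These are standard facts, see \cite{Garnett, MIF1}.

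Write $f=\theta_1F$ and $g=\theta_2F$, with inner $\theta_1,\theta_2$ and outer $F$. Let $h=\log|F|\in L^1(\Pi)$. We have $\Theta\bar J=\theta_1\theta_2F/\bar F$. The arguments of $\theta_1$ and $\theta_2$ are non-decreasing on $\Omega$, and $\arg F$ jumps down at each real zero of $F$. Therefore $2(\arg F)'\leq|\Theta'|-|J'|$ on $\Omega$ in the sense of distributions.

The function $\arg F$ is a harmonic conjugate of $h$, and it is bounded near each compact subset of $\Omega$. So for non-negative $\chi\in C_0^\infty(\Omega)$,
$$\int\chi\,(|J'|-|\Theta'|)\leq2\int\chi'\arg F\leq2\int|\widetilde{\chi'}|\,|h|,$$
where the tilde denotes the Hilbert transform.

Let $I$ be admissible and $z_I=x_I+i|I|$. Take $\chi$ with $\mathbf 1_I\leq\chi\leq\mathbf 1_{(1+\eta)I}$, obtained by rescaling a fixed smooth function. Then $|\widetilde{\chi'}(t)|\leq C_\eta|I|/|t-z_I|^2$. Choose $\eta$ so that $\Psi((1+\eta)I)\leq(1+\e/2)\Psi(I)$ for all admissible $I$. For the non-negative function $\rho=|J'|-|\Theta'|+\Psi$ we obtain
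\begin{equation}\label{one}
\rho(I)\leq(1+\e/2)\Psi(I)+|I|\,G_\sigma(z_I),\qquad d\sigma=2C_\eta|h|\,dt.
\end{equation}

\subsection{Summation}
Fix a small $r>0$, and let $\tau_0\in\MM$ be the image under $p$ of the restriction of $\sigma$ to $\{d<r\}$. All but finitely many $W\in\WW$ satisfy $2W\subset\{d<r/2\}$. Consider such a $W$, a dyadic interval $Q\subset W$, and a point $x\in W$.

The part of $\sigma$ on $\{d\geq r\}$ contributes to $G_\sigma(z_Q)$ at most a constant depending on $r$ and $\sigma$. If $t\notin2W$, or if $Q=W$ and $t$ is arbitrary, then $|t-z_Q|\geq|W|/2$. In both cases
$$|x-p(t)|\leq2|x-t|+d(x)\leq18|t-z_Q|.$$
Put $\tau=2\cdot18^2\tau_0$ and
$$\Psi_1=\tfrac\e2\Psi+G_\tau+n|b'|,\qquad\lambda_W=\inf_W\Psi_1.$$
If $n$ is large enough, then for all such $W$ and $Q$,
\begin{equation}\label{tails}
G_\sigma(z_W)\leq\lambda_W/2,\qquad G_{\sigma|_{\R\setminus2W}}(z_Q)\leq\lambda_W/2.
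\end{equation}

We apply part 2) of Lemma \ref{int} to $\rho$ and the weight $\Psi_2=(1+\e/2)\Psi+\Psi_1$. If $Q\subset W$ is heavy, then $G_\sigma(z_Q)>\lambda_W$ by \eqref{one}. By \eqref{tails}, $Q\neq W$ and $G_{\sigma|_{2W}}(z_Q)>\lambda_W/2$. Hence $G_{\sigma|_{2W}}>\lambda_W/8$ on the rectangle $Q\times(|Q|/2,|Q|)$. By Lemma \ref{weak}, the maximal heavy intervals in $W$ satisfy
$$\sum|Q|^2\leq C\sigma(2W)/\lambda_W.$$
On $W$ we have $\Psi_2\leq C_\e\lambda_W$. Therefore $\sum|Q|\Psi_2(Q)\leq C_\e\sigma(2W)$, and the right side is summable over $W$. The finitely many excluded intervals $W$ contribute a finite amount to both sums in Lemma \ref{int}.

Thus $\rho-\Psi_2$ is almost negative, and so is $|J'|-|\Theta'|-\e\Psi-G_\tau$. The measure $\tau$ is the sum of an absolutely continuous measure, which comes from $\sigma|_E$, and an atomic one, which comes from $\{0<d<r\}$. The atomic part has mass less than $\delta/2$ if $r$ is small. Lemma \ref{ac} replaces the absolutely continuous part by an atomic measure of mass less than $\delta/2$. \qed

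\section{Structure of the set of dominating measures}

\subsection{The least element}
Let $J$ be analytic off $E$. Define
$$\BB=\{\mu\in\MM:\ |J'|-G_\mu\text{ is almost negative}\},$$
and let $\overline\BB$ be its closure in norm. Both sets contain all majorants of their elements.

\begin{lemma}\label{least}
If $\BB\neq\emptyset$, then $\overline\BB=\{\mu\in\MM:\mu\geq\beta\}$ for a singular measure $\beta$.
\end{lemma}

\begin{proof}
Let $\mu_1,\mu_2\in\BB$ and $\mu_0=\mu_1\wedge\mu_2$. Then $\mu_j=\mu_0+\tau_j$ with $\tau_1\perp\tau_2$. Given $\delta>0$, choose disjoint compact sets $E_1,E_2\subset E$ such that the restriction $\nu_j$ of $\tau_j$ to $E\setminus E_j$ has mass less than $\delta$. Take non-negative Lipschitz functions $\chi_1,\chi_2$ with $\chi_1+\chi_2=1$ and $\chi_j=0$ near $E_j$.

If $V\in\VV$, then $\chi_jV$ belongs to a fixed multiple of $\VV$. Also, $\chi_jG_{\tau_j|_{E_j}}$ is integrable. Hence
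$$\int\chi_jV|J'|\leq\int\chi_jV\,G_{\mu_0+\nu_j}+C,\qquad j=1,2,$$
with $C$ independent of $V$. Adding these inequalities we get $\mu_0+\nu_1+\nu_2\in\BB$. So $\mu_0\in\overline\BB$, and by continuity $\overline\BB$ is closed under minima.

Take a sequence in $\overline\BB$ minimizing the mass. Its successive minima decrease in norm to a measure $\beta\in\overline\BB$ of least mass. For $\mu\in\overline\BB$ we have $\|\beta\wedge\mu\|\geq\|\beta\|$, which means that $\beta\leq\mu$. By Lemma \ref{ac}, the singular part of an element of $\BB$ lies in $\overline\BB$. Hence $\beta$ is singular.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
First let $J$ be analytic off $E$. The set $\VV$ is convex, and the set of $\nu\in\MM$ with $\|\nu\|=a$ is convex and weak-$*$ compact. The integral $\int VG_\nu$ is bilinear and weak-$*$ continuous in $\nu$, and its maximum over this set is $a\|V\|_E$. By the minimax theorem \cite{Sion}, for any $w$,
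\begin{equation}\label{mm}
\min_{\|\nu\|=a}\ \sup_{V\in\VV}\int V(w-G_\nu)=\sup_{V\in\VV}\Big(\int Vw-a\|V\|_E\Big).
\end{equation}
With $w=|J'|-G_\mu$ this shows that 5) is equivalent to $\mu\in\overline\BB$. With $w=|J'|$ it shows that $D_E^*(J)=\inf_{\mu\in\BB}\|\mu\|$. In view of Lemma \ref{least}, it remains to prove the equivalence of 1)--5). The formula for the infima then follows.

5) $\Rightarrow$ 1). Since $\mu\in\overline\BB$, there is $\nu\in\MM$ of arbitrarily small mass with $\mu_1=\mu+\nu\in\BB$. By Lemma \ref{ac} we may take $\nu$ singular, and we may assume that $\nu\neq0$. Apply part I) of Theorem \ref{core} with small $\e$, $\mu_2=\mu_1/(1-\e)$, $\Theta=S_{\mu_2}$ and $\Psi=G_{\mu_2}$. Its hypothesis holds because $|J'|-|\Theta'|+\e\Psi=|J'|-G_{\mu_1}$.

1) $\Rightarrow$ 2). This is \eqref{dom}.

2) $\Rightarrow$ 3). We may assume that $J$ is not constant. Let $J\tleq S_{\mu_1}$. Put $c=J(i)$ and $u=1-\bar cJ$, so that $u^{\pm1}\in H^\infty$. The function $(J-c)/(z-i)$ lies in $K_J$, and its inner factor is $J_1=\bar bJ\bar u/u$. Hence $J_1\in\DD(J)\subset\DD(S_{\mu_1})$. If $0\neq f\in N[\bar S_{\mu_1}J_1]$, then $f/u\in N[\bar S_{\mu_1}\bar bJ]$. By \eqref{fin}, $J\in\DD(S_{\mu_1+m\delta_\zeta})$ for every $m>0$.

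3) $\Rightarrow$ 4). This holds because $N[U]\subset N_E^+[U]$.

4) $\Rightarrow$ 5). Let $N_E^+[\bar S_{\mu_1}J]\neq0$, where $\mu_1=\mu+\nu\neq0$ and $\|\nu\|$ is small. Apply part II) of Theorem \ref{core} with $\Theta=S_{\mu_1}$ and $\Psi=G_{\mu_1}$. It shows that $J$ is analytic off $E$ and that $(1+\e)\mu_1+\nu'\in\BB$, with $\e$ and $\|\nu'\|$ arbitrarily small. So $\mu\in\overline\BB$. \qed

\subsection{Proof of Theorem \ref{mult}}
Write $\bar S_\mu f=\bar f_1$ with $f_1\in\NN^+$, and let $F$ be the outer function with $|F|^2=1+|f|^2$. The function $S_\mu+ff_1\in\NN^+$ has boundary values $S_\mu|F|^2$. Hence it equals $JF^2$ for some inner $J$. This means that $\bar S_\mu J=\bar F/F$, so $F\in N_E^+[\bar S_\mu J]$.

By Theorem \ref{main} there are $\nu\in\MM_s$ with $\|\nu\|<\delta$ and non-zero $k,k_1\in H^\infty$ such that $\bar S_{\mu+\nu}Jk=\bar k_1$. Put $g=k/F$. Since $1/F\in H^\infty$, we have $g\in H^\infty$ and $\bar S_\nu g=\overline{k_1/F}\in\overline{H^\infty}$. Finally, $|fg|\leq|k|$ on $\R$, so $fg\in H^\infty$. \qed

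\subsection{Proof of Theorem \ref{local}}
We use one result from potential theory. Let $\sigma$ and $\mu\neq0$ be finite positive measures on $\R$. In $\C_+$ the ratio $G_\sigma/G_\mu$ is the ratio of their Poisson integrals. By the Fatou--Na\"im--Doob theorem \cite[Section 9.4]{AG}, it has minimal fine limit $\frac{d\sigma}{d\mu}(\zeta)$ at $\mu$-a.e. $\zeta$. By the theorem of Beurling and Dahlberg \cite{Beu, Dahl}, an open set that is minimally thin at $\zeta$ has finite measure near $\zeta$ with respect to $|z-\zeta|^{-2}dx\,dy$. Thus, for $\mu$-a.e. $\zeta$,
\begin{equation}\label{fnd}
\iint_{\{z\in\C_+:\ |z-\zeta|<1,\ G_\sigma>aG_\mu\}}\frac{dx\,dy}{|z-\zeta|^2}<\infty\qquad\text{whenever }a>\frac{d\sigma}{d\mu}(\zeta).
\end{equation}

Put $\rho=|J'|$. For $a>0$ call an admissible interval $I$ $a$-dense if $\rho(I)\geq aG_\mu(I)$. Let $\{I_k\}$ be a Vitali subfamily of the $a$-dense intervals, and put
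$$L_a(\zeta)=\sum_k\frac{|I_k|^2}{\dist(\zeta,I_k)^2}.$$
Every $a$-dense $I$ meets some $I_k$ with $I\subset5I_k$, and then $\dist(\zeta,I_k)\leq2\dist(\zeta,I)$. So the corresponding sum for any disjoint family of $a$-dense intervals is at most $CL_a(\zeta)$. Hence $D_\mu(J,\zeta)=\inf\{a:L_a(\zeta)<\infty\}$. Note also that for admissible $I$ and $\sigma\in\MM$,
\begin{equation}\label{comp}
|I|\,G_\sigma(I)\leq\int\frac{|I|^2\,d\sigma(\zeta)}{\dist(\zeta,I)^2}\leq4|I|\,G_\sigma(I).
\end{equation}
Fix a non-zero measure $\mu_1\in\BB$.

\emph{The inequality $d\beta/d\mu\leq D_\mu$.} Fix $a$ and $n$, and let $A=\{\zeta\in E:L_a(\zeta)\leq n\}$. We claim that
$$\mu_2=a\mu+4\mu_1|_{E\setminus A}\in\BB.$$
By part 2) of Lemma \ref{int}, it suffices to show that $\sum|Q|\rho(Q)<\infty$ over the maximal intervals $Q$ that are heavy for the weight $G_{\mu_2}$. All these intervals are $a$-dense.

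Those with $\rho(Q)\geq2G_{\mu_1}(Q)$ give a finite sum by part 1) of Lemma \ref{int}. For the others,
$$\rho(Q)<2G_{\mu_1|_A}(Q)+2G_{\mu_1|_{E\setminus A}}(Q)\leq2G_{\mu_1|_A}(Q)+\tfrac12\rho(Q).$$
By \eqref{comp}, their sum is at most $C\int_AL_a\,d\mu_1<\infty$. This proves the claim.

Thus $\beta\leq\mu_2$, and so $\beta\leq a\mu$ on $A$. Letting $n\to\infty$ and $a$ run over the positive rationals, we get the inequality.

\emph{The inequality $D_\mu\leq d\beta/d\mu$.} Fix $a,\e>0$ and split the sum $L_a$ into two parts. The intervals with $\rho(I_k)\geq(1+\e)G_{\mu_1}(I_k)$ satisfy $\sum|I_k|\rho(I_k)<\infty$ by Lemma \ref{int}. Since they are $a$-dense, \eqref{comp} shows that their part of $L_a$ is $\mu$-integrable.

Each remaining $I_k$ contains a point $t_k$ with $(1+\e)G_{\mu_1}(t_k)>aG_\mu(t_k)$. If $|z-t_k|<\eta|I_k|$ and $t\in E$, the ratio $|z-t|/|t_k-t|$ lies between $1-\eta$ and $1+\eta$. So for small $\eta=\eta(\e)$ we have $G_{\mu_1}>a(1+\e)^{-2}G_\mu$ on the sets
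$$\{z\in\C_+:\ \Re z\in I_k,\ |z-t_k|<\eta|I_k|\}.$$
These sets are disjoint, lie in a bounded region, and have area at least $c\eta^2|I_k|^2$. On each of them $|z-\zeta|\leq3\dist(\zeta,I_k)$. By \eqref{fnd}, the second part of $L_a(\zeta)$ is finite for $\mu$-a.e. $\zeta$ with $(1+\e)^2\frac{d\mu_1}{d\mu}(\zeta)<a$.

Taking rational $a$ and $\e$, we obtain $D_\mu\leq d\mu_1/d\mu$ $\mu$-a.e. Now let $\mu_1\to\beta$ in norm. \qed

\section{TO for singular inner functions}

\subsection{TO versus division}
Let $E^*$ be the set of points $\zeta\in E$ at which the integral \eqref{marc} diverges. Equivalently, some disjoint family of admissible intervals is long at $\zeta$. Indeed, the sum over any such family is at most $4m(\zeta)$, and $\WW$ is long at $\zeta$ when $m(\zeta)=\infty$. The set $E^*$ contains all endpoints of the components of $\Omega$. If $E$ is porous, for instance if it is the ternary Cantor set, then $E^*=E$.

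\begin{corollary}\label{sing}
For $\sigma\in\MM_s$ we have $\beta_E(S_\sigma)=\sigma|_{E^*}$. The order $\tleq$ coincides with the order by division on the functions $S_\mu$, $\mu\in\MM_s$, if and only if $E^*=E$.
\end{corollary}

\begin{proof}
Clearly $\beta_E(S_\sigma)\leq\sigma$. For $\sigma\neq0$, the density $D_\sigma(S_\sigma,\zeta)$ equals $1$ on $E^*$ and $0$ elsewhere. Theorem \ref{local} gives the first statement.

If $E^*=E$ and $S_\sigma\tleq S_\mu$, then $\sigma=\beta_E(S_\sigma)\leq\mu$, so $S_\sigma$ divides $S_\mu$. The converse implication is always true by \eqref{dom}. If $\zeta\in E\setminus E^*$, then $\beta_E(S_{\delta_\zeta})=0$. So $S_{\delta_\zeta}\tleq S_\nu$ for some $\nu$ with $\|\nu\|<1$, although $S_{\delta_\zeta}$ does not divide $S_\nu$.
\end{proof}

Baranov and Sarason \cite{BS} showed that divisibility can fail in this way. The corollary tells on which sets this happens.

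It is asked in \cite{TO} whether Toeplitz equivalent singular inner functions must be proportional. The answer is positive if one of the two measures has porous support $E$. Indeed, by Theorem \ref{main} the other measure is also supported in $E$, and Corollary \ref{sing} applies.

\subsection{Toeplitz hulls}
Another problem in \cite{TO} is to find the least inner function dominating a given family. Among singular inner functions, and up to small mass, it has the following solution.

\begin{corollary}
Let $J_1,J_2,\dots$ be inner functions with $D_E^*(J_k)<\infty$, and let $\mu\in\MM_s$. The property ``$J_k\tleq S_\mu$ for all $k$'' holds up to small mass if and only if $\mu\geq\sup_k\beta_E(J_k)$. The same is true for the property ``$J_k\in\DD(S_\mu)$ for all $k$''.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to each $J_k$ with $2^{-k}\delta$ in place of $\delta$, and add the resulting measures $\nu$.
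\end{proof}

\subsection{The small measure cannot be a multiple of $\mu$}

\begin{example}\label{ex}
Let $\mu\in\MM_s$, and let $\zeta\in E^*$ be a point with $\mu(\{\zeta\})=0$. For instance, $\mu$ may be the Cantor measure and $\zeta$ any point of the Cantor set. We construct a Blaschke product $J$ with $\beta_E(J)=0$ such that $J\notin\DD(S_\mu^a)$ for every $a>0$.

For $k\geq1$ consider the weakly compact set
$$X_k=\{f\in K_{S_{k\mu}}:\ \|f\|\leq1,\ |f(i)|\geq1/k\}.$$
Put $c_k=2^{-k}$ and
$$B_{k,n}(z)=\Big(\frac{z-\zeta-ic_k/(2n)}{z-\zeta+ic_k/(2n)}\Big)^n.$$
As $n\to\infty$, these functions converge in $\C_+$ to $S_{c_k\delta_\zeta}$. Suppose that each of them divides an element of $X_k$. Passing to a weak limit we get $S_{c_k\delta_\zeta}\in\DD(S_{k\mu})$. By Theorem \ref{main} and Corollary \ref{sing}, this implies $c_k\delta_\zeta\leq k\mu$, which is false. So we can choose $n_k$ such that $B_{k,n_k}$ divides no element of $X_k$.

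Let $J=\prod_kB_{k,n_k}$. The zeros satisfy the Blaschke condition and accumulate only at $\zeta$. Since $|B_{k,n}'|\leq G_{c_k\delta_\zeta}$, for each $j$ the function $|J'|$ is bounded by $G_{2^{-j}\delta_\zeta}$ plus a multiple of $|b'|$. Hence $\beta_E(J)=0$.

Suppose that $J$ divides a non-zero $f\in K_{S_{a\mu}}$. Dividing $f$ by a power of $b$ and by a constant, we may assume that $f(i)\neq0$ and $\|f\|=1$. Then $f\in X_k$ for large $k$, which contradicts the choice of $n_k$.
\end{example}

\section{Concluding remarks and further questions}

Theorem \ref{main} describes the closure in norm of the set of measures $\mu$ with $J\tleq S_\mu$. It does not decide the relation for an individual $\mu\geq\beta$. For a one-point set, the undecided case is completeness at the critical radius.

For general $E$ there is a second question, that of the critical exponent in the scale $S_\mu^a$, $a>0$. Theorems \ref{main} and \ref{local} bound it from below by the $\mu$-essential supremum of $D_\mu(J,\zeta)$, and Example \ref{ex} shows that in $H^2$ this bound need not be attained. We do not know when it is attained in the Smirnov class.

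Theorem \ref{core} allows $\Theta$ to have zeros, but it requires $|\Theta'|$ to have a regular majorant, and its error term is proportional to that majorant. It therefore gives no sharp information on Blaschke products whose zeros cluster very close to $\Omega$. For a one-point set this situation contains the Type problem \cite{Type}, whose solution involves an energy condition in addition to a density. It would be interesting to find a measure-valued version of that theorem as well.

\end{document}
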